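# Minimal models and André–Quillen cohomology for $\mathcal O$-operators over an operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Bai, Guo and Sheng introduced a cohomology of $\mathcal O$-operators on Lie algebras as an analogue of André–Quillen cohomology. We prove that it is André–Quillen cohomology, and we extend this to a large class of operads $P$. Suppose that the graded algebra $(\bigoplus_n P(n+1),\circ_1)$ is free. We construct explicit resolutions, and obtain minimal models, of the operads of $\mathcal O$-operators and of relative and ordinary Rota–Baxter operators of any weight on $P$-algebras. A second criterion covers Leibniz algebras and other dialgebras. Koszulness of $P$ is neither necessary nor sufficient: the theorem holds for Novikov algebras and fails for two-step nilpotent Lie algebras.

## 1. Introduction

### 1.1. Setting

The ground field $\Bbbk$ has characteristic $0$. Let $P$ be a symmetric operad in vector spaces with $P(0)=0$ and $P(1)=\Bbbk$. We consider three types of pairs $(A,V)$.

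* **Type I.** $A\oplus V$ is a $P$-algebra, $A$ is a subalgebra, $V$ is an ideal, and operations with at least two arguments in $V$ vanish. Thus $V$ is an $A$-module.
* **Type II.** The same, without the vanishing condition.
* **Type III.** $A$ is a $P$-algebra and $V=A$.

Fix $\lambda,\kappa\in\Bbbk$, with $\lambda=\kappa=0$ in type I and $\kappa=0$ in type II. Extending scalars by an element $\varepsilon$ with $\varepsilon^2=\lambda\varepsilon+\kappa$ makes
$$E=A\oplus\varepsilon V$$
a $P$-algebra. An *operator* is a linear map $T:V\to A$ whose graph $\Gamma=\{Tv+\varepsilon v\}$ is a subalgebra of $E$. For a binary operation $\mu$ this says
$$\mu(Tu,Tv)+\kappa\mu(u,v)=T\big(\mu(Tu,v)+\mu(u,Tv)+\lambda\mu(u,v)\big).$$
Type I gives $\mathcal O$-operators, and type II gives relative Rota–Baxter operators of weight $\lambda$. Type III gives Rota–Baxter operators of weight $\lambda$ when $\kappa=0$, and their modified and extended versions when $\kappa\ne0$.

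The *descendent algebra* $V^T$ is $V$ with the $P$-algebra structure transported from $\Gamma$. The quotient $E/\Gamma\cong A$ is a $V^T$-module.

Let $\mathsf B$ be the operad of pairs $(A,V)$, and $\mathsf R$ the operad of triples $(A,V,T)$. They have two colours in types I and II, and one colour in type III.

### 1.2. Previous results

For $P=\mathrm{Lie}$ in type I, Tang, Bai, Guo and Sheng [TBGS] constructed a dg Lie algebra controlling the deformations of $T$. They identified its cohomology $\mathcal H^*(V,A)$ with the Chevalley–Eilenberg cohomology of $V^T$ with coefficients in $A$. They called it an analogue of André–Quillen cohomology, and expressed the hope for a general theory of operads with linear operators. Lazarev, Sheng and Tang [LST] treated simultaneous deformations and defined homotopy $\mathcal O$-operators on $L_\infty$-algebras. Yang [Y] constructed controlling $L_\infty$-algebras for extended Rota–Baxter Lie and associative algebras.

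To turn the analogy into a theorem, one needs a resolution of $\mathsf R$. The best results known to me concern type III with $\kappa=0$.

* Dotsenko and Khoroshkin [DK] computed the generators of the minimal model for $P=\mathrm{Com}$ and $P=\mathrm{Ass}$.
* Wang and Zhou [WZ] constructed the minimal model for $P=\mathrm{Ass}$. They asked for a general approach, and listed the two-coloured Lie case as a problem under study.
* Chen, Wang and Zhou [CWZ] constructed the minimal model for $P=\mathrm{Lie}$ in 2026.

These proofs use the combinatorics of monomials in the particular operad.

### 1.3. New results

Let $\mathcal A_P$ be the connected graded associative algebra with $(\mathcal A_P)_n=P(n+1)$ and product $\circ_1$. Let
$$U_P(W)=\bigoplus_{n\ge0}P(n+1)\otimes_{S_n}W^{\otimes n},$$
where $S_n$ permutes the last $n$ inputs. With product $\circ_1$, this is the enveloping algebra of the free algebra $P(W)$. Consider the following condition.

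**(F)** For all vector spaces $W\subset W'$, the left $U_P(W)$-module $U_P(W')$ is free.

For every $P$, Section 2 constructs an explicit dg operad $\mathsf Q$ with $H_0(\mathsf Q)=\mathsf R$. By a *minimal model* we mean a quasi-free resolution with decomposable differential, whose generators are ordered so that the differential of each involves only earlier ones.

**Theorem A.** *Assume one of the following:*

* **(a)** *$\mathcal A_P$ is a free graded associative algebra;*
* **(b)** *$P$ is the Hadamard product $\mathrm{Perm}\otimes P_0$, where $P_0$ satisfies (F).*

*Then $\mathsf Q\to\mathsf R$ is a quasi-isomorphism, in all three types and for all allowed $\lambda,\kappa$.*

*If $\kappa=0$, then $\mathsf R$ has a minimal model. Its generators are those of the minimal model of $\mathsf B$, the operator $T$, and one suspended copy of the generators of the minimal model of $P$. For Koszul $P$ its differential is given by formula (1) below.*

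*Condition (a) holds for commutative, associative, Lie, Poisson, pre-Lie, Zinbiel, dendriform and Novikov algebras, and for Lie triple systems. It is closed under Hadamard products. Condition (b) holds for Perm, diassociative and Leibniz algebras.*

A triple $(A,V,T)$ is a morphism from $\mathsf R$ to an endomorphism operad $\mathrm{End}$. Following Quillen (see [MV] for the operadic setting), the André–Quillen cohomology of $T$, with the pair $(A,V)$ fixed, is
$$\mathrm{AQ}^*(T)=H^*\mathrm{Der}_{\mathsf B}(\mathsf Q',\mathrm{End}).$$
Here $\mathsf B\to\mathsf Q'\to\mathsf R$ is any factorization into a cofibration followed by a quasi-isomorphism.

**Theorem B.** *Under (a) or (b), $\mathrm{AQ}^*(T)$ is the André–Quillen cohomology of the $P$-algebra $V^T$ with coefficients in $E/\Gamma$. In particular, for an $\mathcal O$-operator on a Lie algebra, in the notation of [TBGS],*
$$\mathrm{AQ}^0(T)=\mathcal Z^1(V,A),\qquad \mathrm{AQ}^i(T)=\mathcal H^{i+1}(V,A)\quad(i\ge1).$$

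Some hypothesis on $P$ is needed.

**Theorem C.** *Suppose $0<\dim\bigoplus_{n\ge2}P(n)<\infty$. In types I and III with $\lambda=\kappa=0$, the operad $\mathsf Q$ has nonzero homology in some odd degree.*

Theorem C applies to the Koszul operad of two-step nilpotent Lie algebras. Theorem A applies to the Novikov operad, which is not Koszul [Dz]. I do not claim that (a) or (b) is necessary.

Apart from the cases listed in §1.2 and their cohomological consequences, these results are new to my knowledge. The main step is to prove that, for $\lambda=\kappa=0$, the descendent algebra of a free $\mathsf R$-algebra is a free $P$-algebra. This parallels classical freeness theorems for shuffle algebras (Radford), free dendriform algebras (Loday–Ronco) and free pre-Lie algebras (Foissy, Chapoton).

### 1.4. Standard facts

We use homological grading and the Koszul sign rule. Let $C$ be the bar construction of $P$. If $P$ is Koszul, $C$ may instead be its Koszul dual cooperad. In both cases $C(1)=\Bbbk$, and $C(n)$ lies in positive degrees for $n\ge2$. Let $M$ be either $P$ or the cobar construction $\Omega C$. Let $\alpha:C\to M$ be the canonical twisting morphism, which vanishes on $C(1)$.

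We use the following facts from [LV, Chapters 6, 7 and 11]. The map $M\to P$ is a quasi-isomorphism. The twisted composite $C\circ_\alpha P$ has homology $\Bbbk$, in arity one. Consequently, the inclusion of $K$ into the bar construction of the free algebra $P(K)$ is a quasi-isomorphism.

We also use two facts about bounded-below graded modules over a connected graded algebra. A projective module is free on any homogeneous complement of its decomposables. If the algebra is free, then graded submodules of free modules are free.

## 2. The dg operad $\mathsf Q$

Define $\mathsf B_M$ as we defined $\mathsf B$, with $M$ in place of $P$. Each nonzero coloured component of $\mathsf B_M$ is a copy of some $M(n)$, so $\mathsf B_M\to\mathsf B$ is a quasi-isomorphism. If $M=\Omega C$, then $\mathsf B_M$ is quasi-free on coloured copies of the generators of $M$.

The graded operad $\mathsf Q$ is obtained from $\mathsf B_M$ by freely adjoining a copy of $C$. The generator $\tau_c$, for $c\in C(n)$, has degree $|c|$, has $n$ inputs of colour $V$, and has output of colour $A$. We give it *weight* $n$, and give $\mathsf B_M$ weight $0$. From now on "weight" refers to this grading. Put $T=\tau_{\mathrm{id}}$.

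A graded $\mathsf Q$-algebra is thus a $\mathsf B_M$-algebra $(A,V)$ with a degree-zero map $\tau:C(V)\to A$. Write $\mathrm{pr}$ for the projection of a cofree coalgebra onto its cogenerators. Write $p_A,p_V$ for the two coordinates on $E=A\oplus\varepsilon V$. Define:

* $G:C(V)\to C(E)$, the coalgebra map with $\mathrm{pr}\,G=\tau+\varepsilon\,\mathrm{pr}$;
* $\pi=C(p_V):C(E)\to C(V)$, so that $\pi G=\mathrm{id}$;
* $b$, the bar coderivation of $C(E)$, with $\mathrm{pr}\,b(c\otimes e_1\cdots e_n)=\alpha(c)(e_1,\dots,e_n)$.

Since $\pi G=\mathrm{id}$, the map $\pi bG$ is a coderivation of $C(V)$. Extend the differential of $\mathsf B_M$ to a derivation of $\mathsf Q$ by
$$d\tau_c=\tau_{d_Cc}+\big(\tau\,\pi bG-p_A\,\mathrm{pr}\,bG\big)(c\otimes-).\tag{1}$$
The last term is a finite universal composite of structure operations, so it is an element of $\mathsf Q$. Formula (1) says that the graph is a subalgebra up to homotopy. It extends the defining equation of [LST] to arbitrary $P$.

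**Lemma 2.1.** *We have $d^2=0$ and $H_0(\mathsf Q)=\mathsf R$.*

*Proof.* Take a graded $\mathsf Q$-algebra with an operator $d$ of degree $-1$ that satisfies the Leibniz rule for the derivation (1). Also write $d$ for the operators on $C(V)$ and $C(E)$ induced by $d$ and $d_C$. Put $D=d+\pi bG$. Formula (1) reads
$$d\tau+p_A\,\mathrm{pr}\,bG=\tau D.\tag{2}$$

We claim that $(d+b)G=GD$. The difference of the two sides is a coderivation along $G$, so it is determined by its projection to $E$. Its $A$-coordinate vanishes by (2). Its $V$-coordinate vanishes because $\pi(d+b)G=D=\pi GD$.

Put $h=d^2$. The Leibniz rule and the twisting equation $\partial\alpha+\alpha\star\alpha=0$ give $(d+b)^2=h$ on $C(E)$. Hence $hG=GD^2$. Applying $\pi$ gives $D^2=h$. Therefore $hG=Gh$, and so $h\tau=\tau h$. Now take a free algebra on generators killed by $d$, and evaluate on $c\otimes v_1\cdots v_n$ with distinct generators $v_i$. This gives $d^2\tau_c=0$.

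The only new generator of degree $0$ is $T$. An element $c\in C$ of degree $1$ is a primitive cycle, for degree reasons. For such $c$, formula (1) gives
$$(d\tau_c)(v_1,\dots,v_n)=(Tp_V-p_A)\,\alpha(c)(Tv_1+\varepsilon v_1,\dots,Tv_n+\varepsilon v_n).$$
These operations $\alpha(c)$ generate $P$. So the relations in $H_0(\mathsf Q)$ say exactly that $\Gamma$ is a subalgebra. ∎

The proof also shows that every dg $\mathsf Q$-algebra $S=(A,V)$ has an associated dg $C$-coalgebra
$$L(S)=(C(V),D).$$
If $S$ is an $\mathsf R$-algebra, then $G$ is induced by $V\cong\Gamma\subset E$, so $L(S)$ is the bar construction of $V^T$.

**Lemma 2.2.** *If $H_{>0}(\mathsf Q)=0$ for $\lambda=\kappa=0$, then the same holds for all allowed $\lambda,\kappa$.*

*Proof.* Let $c\in C(n)$. Consider a term of (1) in which $r$ arguments of the operation coming from $\alpha$ lie in $\varepsilon V$. In $\tau\pi bG$ we have $r\ge1$, and the term has weight $n-r+1$. In $p_A\mathrm{pr}\,bG$ it has weight $n-r$. The scalars $\lambda,\kappa$ occur only when $r\ge2$, and these terms vanish when $\lambda=\kappa=0$.

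So $d$ does not raise weight, and its weight-preserving part is the differential for $\lambda=\kappa=0$. A cycle of positive degree can therefore be reduced to zero by subtracting boundaries, starting with its top weight. ∎

## 3. Reduction to a freeness statement

In Sections 3 and 4 we take $\lambda=\kappa=0$. Fix vector spaces $X,Y$ of weight zero, with $Y=0$ in type III, and put $Z=X\oplus Y$.

The free $\mathsf B_M$-algebra on $X\oplus W$ in colour $A$ and $Y$ in colour $V$ is
$$F_M(W)=\big(M(X\oplus W),\,V_M(W)\big).$$
Here $V_M(W)\subset M(Z\oplus W)$ is the part of degree one in $Y$ (type I), the part of positive degree in $Y$ (type II), or the whole space (type III).

For a conilpotent dg $C$-coalgebra $L$, let $\Phi(L)$ be $F_M(L)$ with the cobar differential, given on $L$ by $d_L-(\alpha\circ1)\Delta$.

Let $S$ be a dg $\mathsf Q$-algebra with maps from $X$ and $Y$ to its cycles of degree zero. Since $p_A$ is an algebra map, equation (2) says that $\tau$ induces a morphism of dg $\mathsf B_M$-algebras
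$$e_S:\Phi(L(S))\longrightarrow S.$$

Let $\mathbb F$ be the free $\mathsf Q$-algebra on $(X,Y)$. Then **$e_{\mathbb F}$ is an isomorphism**. Indeed, the $\tau_c$ were adjoined freely. So each tree decomposes uniquely into an operation of $\mathsf B_M$ at the root, applied to generators and to trees whose root is some $\tau_c$.

**Proposition 3.1.** *Let $S$ be an $\mathsf R$-algebra graded by nonnegative weights, with $T$ of weight one. Let $\varphi:\mathbb F\to S$ be a weight-preserving morphism. Then $\varphi$ is a quasi-isomorphism if and only if $e_S$ is.*

*Proof.* We have $\varphi\,e_{\mathbb F}=e_S\,\Phi(L(\varphi))$. By induction on weight, it suffices to prove the following: if $\varphi$ is a quasi-isomorphism in weights $<n$, then $\Phi(L(\varphi))$ is one in weight $n$.

In $\Phi(C(V),D)$, a factor from $V$ of weight $w$ contributes $w+1$ to the total weight. In total weight $n$ there are therefore at most $n$ such factors, each of weight $<n$.

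Filter by the number of these factors. The term $\pi bG$ strictly lowers this number, and the other terms of the differential preserve it. The associated graded complex has the form $\bigoplus_r I(r)\otimes_{S_r}V^{\otimes r}$, where the complexes $I(r)$ do not depend on the algebra. The claim follows from the Künneth formula and the exactness of coinvariants. ∎

**Definition.** An *integration* for $(X,Y)$ consists of a weight-graded vector space $K=\bigoplus_{j\ge1}K_j$ and a derivation $\delta$ of $P(Z\oplus K)$ of weight $-1$, such that $\delta Z=0$ and
$$\delta:P(K)\longrightarrow V_P(K)\quad\text{is bijective.}$$

**Proposition 3.2.** *If an integration exists for every $(X,Y)$, then $\mathsf Q\to\mathsf R$ is a quasi-isomorphism.*

*Proof.* Equip $S=F_P(K)$ with the map $T=\delta^{-1}:V_P(K)\to P(K)\subset P(X\oplus K)$. Its graph is $\{a+\varepsilon\delta a:a\in P(K)\}$. This is a subalgebra isomorphic to $P(K)$, because $\delta$ is a derivation and $\varepsilon^2=0$. So $S$ is an $\mathsf R$-algebra with $V^T\cong P(K)$.

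By §1.4, the inclusion $K\to L(S)$ is a quasi-isomorphism. It is a coalgebra map when $K$ has the trivial coalgebra structure.

Filter $\Phi(K)\to\Phi(L(S))$ by the number of factors from the coalgebra. The filtration is finite in each weight, since both coalgebras have positive weights. The term $(\alpha\circ1)\Delta$ strictly raises the number of factors. Hence this map is a quasi-isomorphism, by the Künneth formula.

Its composite with $e_S$ is the quasi-isomorphism $F_M(K)\to F_P(K)$. Thus $e_S$ is a quasi-isomorphism. By Proposition 3.1, so is $\mathbb F\to S$. Taking multilinear parts in $X$ and $Y$ gives $H_{>0}(\mathsf Q)=0$. ∎

In particular, $S=H_0(\mathbb F)$ is the free $\mathsf R$-algebra, and its descendent algebra is free.

## 4. Existence of integrations

### 4.1. Under hypothesis (a)

We construct $K$ recursively. Suppose $K_{<j}$ and $\delta:K_{<j}\to V_P(K_{<j})$ are defined. Then $\delta P(K_{<j})\subset V_P(K_{<j})$. Choose $K_j$ and $\delta|_{K_j}$ so that $\delta$ maps $K_j$ isomorphically onto a complement of
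$$\delta\big(P(K_{<j})_j\big)\quad\text{in}\quad V_P(K_{<j})_{j-1}.$$
Then $\delta:P(K)\to V_P(K)$ is surjective. Moreover, for every $j$,
$$\delta:K_j\longrightarrow P(Z\oplus K_{<j})\big/\delta P(K_{<j})\quad\text{is injective.}\tag{3}$$

It remains to prove that $\delta$ is injective on $P(K)$. The argument is modelled on Ostrowski's theorem on the algebraic independence of antiderivatives [Os]. To make the induction work, we prove it for a class of right $P$-modules.

Let $N$ be a right $P$-module with $N(0)=0$. Then $N^\flat=\bigoplus_{n\ge0}N(n+1)$ is a graded right $\mathcal A_P$-module under $\circ_1$. Call $N$ *good* if $N^\flat$ is free. The module $P$ is good.

For a vector space $W$, define a right $P$-module $N_W$ by $N_W(0)=0$ and
$$N_W(n)=\bigoplus_{k\ge0}N(n+k)\otimes_{S_k}W^{\otimes k}\qquad(n\ge1),$$
where $W$ occupies the last $k$ inputs. On Schur functors,
$$N(W'\oplus W)=N(W)\oplus N_W(W').$$
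Let $H=N_W(1)$ be the component of arity one.

**Lemma 4.1.** *Assume (a), and let $N$ be good. Then $N_W$ is good. The map of right $P$-modules $H\otimes P\to N_W$, $h\otimes\mu\mapsto h\circ_1\mu$, is injective, and its cokernel is good.*

*Proof.* The submodule $N^\flat_{\ge k}$ of $N^\flat$ is free, because $\mathcal A_P$ is a free algebra. Permuting the last $k$ inputs commutes with composition in the first input. So $N^\flat_{\ge k}\otimes_{S_k}W^{\otimes k}$ is a direct summand of a free module, and hence is free. Up to shifts of degree, $N_W^\flat$ is the direct sum of these modules. Thus $N_W$ is good.

The degree-zero part of the free module $N_W^\flat$ is $H$. Therefore $H\otimes\mathcal A_P$ is the summand generated by the generators of degree zero, and the quotient is free on the remaining generators. ∎

For any right $P$-module $N$, the derivation $\delta$ acts on $N(Z\oplus K)$ by the Leibniz rule. This action is natural in $N$.

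**Lemma 4.2.** *Assume (a) and (3). For every good $N$, the map $\delta:N(K)\to N(Z\oplus K)$ is injective.*

*Proof.* We prove injectivity on $N(K_{\le j})$ by induction on $j$, for all good $N$ at once. For $j=0$ this space is zero. For the inductive step, put $K'=K_{<j}$ and $W=K_j$.

Write $\delta=\delta'+\delta''$, where $\delta'$ differentiates the letters from $K'$ and $\delta''$ those from $W$. Then $\delta'$ preserves the degree in $W$, and $\delta''$ lowers it by one.

Suppose that $\delta a=0$, where $a=a_0+\dots+a_m\in N(K'\oplus W)$ is decomposed by degree in $W$ and $a_m\ne0$. Then $\delta'a_m=0$. The induction hypothesis for $N_W$ shows that $a_m\in N(W)$. In particular $m\ge1$, since $N(0)=0$.

Let $\partial a_m\in H\otimes W$ be the polarization of $a_m$, that is, the sum over all ways of taking out one letter. Reinserting the letter gives $ma_m$, so $\partial a_m\ne0$. Moreover,
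$$\delta''a_m=(1\otimes\delta)\partial a_m\in H\otimes P(Z\oplus K').$$

Let $a'$ be the component of $a_{m-1}$ in $N_W(K')$. The part of $\delta a=0$ of degree $m-1$ in $W$ is
$$\delta'a'+(1\otimes\delta)\partial a_m=0.\tag{4}$$
So the image of $a'$ in $\big(N_W/(H\otimes P)\big)(K')$ is killed by $\delta'$. This quotient module is good by Lemma 4.1. The induction hypothesis now gives $a'\in H\otimes P(K')$.

By the injectivity in Lemma 4.1, (4) is an equation in $H\otimes P(Z\oplus K')$. It says that $(1\otimes\delta)\partial a_m\in H\otimes\delta P(K')$. By (3), this forces $\partial a_m=0$, a contradiction. ∎

Taking $N=P$ shows that $(K,\delta)$ is an integration.

### 4.2. Under hypothesis (b)

Write $U=U_{P_0}$. Elements of a free $P$-algebra are $P_0$-expressions with one marked letter, so
$$P(W)=U(W)\otimes W.$$
Substitution into the marked letter keeps the mark of the substituted expression. Substitution into any other letter forgets that mark.

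By (F), for any positively graded $K$ we have $U(Z\oplus K)\cong U(K)\otimes J$. Here $J$ is any complement of $U(K)_+U(Z\oplus K)$ that is homogeneous for weight and for degree in $Y$. Its weight-$i$ part $J_i$ depends only on $K_{\le i}$.

We can therefore choose $J_0,K_1,J_1,K_2,\dots$ in this order, so that $\delta$ maps $K_{i+1}$ isomorphically onto the weight-$i$ part of $\big(J\otimes(Z\oplus K)\big)\cap V_P(K)$. Since $U(K)$ has degree zero in $Y$, the map
$$\delta_0:U(K)\otimes K\to V_P(K),\qquad u\otimes k\mapsto u\cdot\delta k,$$
is bijective.

By the Leibniz rule, $\delta=\delta_0+\delta_1$, where $\delta_1(u\otimes k)=\bar\delta u\otimes k$ and $\bar\delta$ differentiates the unmarked letters. Both $\delta$ and $\delta_0$ take values in $V_P(K)$, so $\delta_1$ does too.

If $u$ has weight $p$, then $\bar\delta u$ has weight $p-1$, so it lies in $U(K)_{<p}\otimes J$. Hence $\delta_0^{-1}\delta_1$ maps $U(K)_p\otimes K$ into $U(K)_{<p}\otimes K$, and is locally nilpotent. Therefore $\delta=\delta_0(1+\delta_0^{-1}\delta_1)$ is bijective.

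Together with Proposition 3.2 and Lemma 2.2, this proves the first assertion of Theorem A.

## 5. Verifying the hypotheses

**Lemma 5.1.** *A connected graded algebra $\mathcal A$ is free if and only if, for every $s\ge0$, there is a degree-preserving left $\mathcal A$-linear map*
$$r_s:\mathcal A_{\ge s}\to\mathcal A\otimes\mathcal A_s$$
*with $r_s(y)=1\otimes y$ for $y\in\mathcal A_s$.*

*Proof.* If $\mathcal A$ is free, let $r_s$ split off the suffix of degree $s$ of a word, and send the word to zero if there is no such suffix.

Conversely, let $J$ be a graded complement of $\mathcal A_+^2$ in $\mathcal A_+$. It suffices to show that the surjective multiplication map $J\otimes\mathcal A\to\mathcal A_+$ is injective. Suppose that $\sum_i z_i$, with $z_i\in J_i\otimes\mathcal A_{n-i}$, is a nonzero element of the kernel. Take the largest $m$ with $z_m\neq0$.

Multiply, and then apply $r_{n-m}$. The term $z_m$ is recovered. Every $z_i$ with $i<m$ is sent into $\mathcal A_i\mathcal A_{m-i}\otimes\mathcal A_{n-m}$. Since $J\cap\mathcal A_+^2=0$, we get $z_m=0$, a contradiction. ∎

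Tensoring the maps $r_s$ shows that (a) is closed under Hadamard products. Restricting them to even degrees shows that (a) passes to the suboperad of operations of odd arity.

**Lemma 5.2.** *Condition (F) implies (a).*

*Proof.* Let $W'$ have basis $x_1,x_2,\dots$, and let $W$ have basis $x_{s+1},x_{s+2},\dots$. The part of $U_P(W')$ that is multilinear in $x_1,\dots,x_s$ is a direct summand as a left $U_P(W)$-module. It is therefore free on multihomogeneous generators.

The generators of degree zero in $W$ span $(\mathcal A_P)_s$. Project onto the summand $U_P(W)\otimes(\mathcal A_P)_s$ along the other generators. The multilinear elements of $U_P(W')$ in the letters $x_1,\dots,x_n$ form $(\mathcal A_P)_n$. Restricting the projection to these elements, for all $n\ge s$, gives $r_s$. ∎

**Commutative, Lie, associative and Poisson algebras.** Let $\mathfrak f$ be the free Lie algebra on $W$. In these four cases, $U_P(W)$ is the universal enveloping algebra of, respectively,
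$$W\ \text{(abelian)},\qquad \mathfrak f,\qquad \mathfrak f\times\mathfrak f,\qquad \mathfrak f\ltimes\mathfrak f^{\mathrm{ad}}.$$
Here $\mathfrak f^{\mathrm{ad}}$ is the adjoint module with zero bracket. An inclusion $W\subset W'$ induces an inclusion of these Lie algebras. The Poincaré–Birkhoff–Witt theorem gives (F), and hence (a).

**Perm, Leibniz and diassociative algebras.** Their operads are $\mathrm{Perm}\otimes\mathrm{Com}$, $\mathrm{Perm}\otimes\mathrm{Lie}$ and $\mathrm{Perm}\otimes\mathrm{Ass}$ [Ch, Va]. So they satisfy (b).

**Lie triple systems.** Their operad is the odd-arity part of $\mathrm{Lie}$ (Jacobson; see [DMR]). So it satisfies (a).

**Zinbiel, pre-Lie and dendriform algebras.** We use the standard bases [Lo, CL]. Put $I=\{1,\dots,s+1\}$. In each case we define when $I$ is a *block* of a basis element.

* *Zinbiel.* The basis consists of words. Substituting a word $w_1w'$, with first letter $w_1$, for the letter $*$ in $u*v$ gives $uw_1$ followed by the sum of all shuffles of $w'$ and $v$. The set $I$ is a block if its letters are consecutive.
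* *Pre-Lie.* The basis consists of rooted trees. Substituting $w$ for a vertex gives the sum over all ways of attaching the children of that vertex to vertices of $w$. The set $I$ is a block if it spans a subtree in which only the root may have children outside $I$.
* *Dendriform.* The basis consists of planar binary trees with labelled internal vertices. Substituting $w^l\vee w^r$ for a vertex with left and right subtrees $u,v$ gives $(u\star w^l)\vee(w^r\star v)$. Here $u\star w$ is the sum of all shuffles of the right branch of $u$ with the left branch of $w$. The set $I$ is a block if it spans a subtree and is consecutive in the left-to-right order.

If $I$ is a block of $w$, set $r_s(w)=(w/I)\otimes(w|_I)$, using contraction and restriction. Otherwise set $r_s(w)=0$.

Let $w$ have arity at least $s+1$. Then $I$ is a block of a term of $\mu\circ_1w$ exactly when it is a block of $w$ and nothing from $\mu$ has been inserted inside $I$. For pre-Lie trees, the last condition means that nothing has been attached to a non-root vertex of $I$. Contracting $I$ identifies these terms bijectively with the terms of $\mu\circ_1(w/I)$. So $r_s$ is left linear, and (a) holds.

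**Novikov algebras.** By [DL], $P(n)$ is spanned by the differential monomials $x_1^{(a_1)}\cdots x_n^{(a_n)}$ with $\sum a_i=n-1$, and these form a basis. So $P(n)$ is the space of homogeneous polynomials of degree $n-1$ in $t_1,\dots,t_n$, where $t_i$ differentiates $x_i$. In the coordinates $u_i=t_1+\dots+t_i$, composition with $g\in P(s+1)$ is
$$f\circ_1g=f(u_{s+1},\dots,u_n)\,g(u_1,\dots,u_{s+1}).$$
A monomial $u_1^{a_1}\cdots u_n^{a_n}$ is such a composite of monomials exactly when
$$a_1+\dots+a_s\le s\le a_1+\dots+a_{s+1},$$
and the factors are then unique. Left multiplication by a monomial does not change whether this condition holds. Let $r_s$ give the two factors when they exist, and zero otherwise. This proves (a).

## 6. Minimal models and cohomology

### End of the proof of Theorem A

Take $\kappa=0$ and $M=\Omega C$. Order the generators of $\mathsf Q$ by arity, and within each arity put those of $\mathsf B_M$ before the $\tau_c$. This divides the generators into groups $\mathcal G_1,\mathcal G_2,\dots$.

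By (1), the differential of an element of $\mathcal G_i$ is the sum of a linear term in $\mathcal G_i$, induced by $d_C$, and a decomposable expression in earlier generators. If $P$ is Koszul and $C$ is its Koszul dual, then $d_C=0$, and $\mathsf Q$ is already minimal.

In general we use Sullivan's splitting argument. Suppose that the suboperad on $\mathcal G_{<i}$ is the coproduct of a minimal operad $\mathsf Q^{\min}_{<i}$ and a free operad on $W\oplus dW$. Let $\sigma$ be the derivation with $\sigma(dw)=w$ that kills the other generators. Then $d\sigma+\sigma d$ multiplies a tree by its number of vertices in $W\oplus dW$. So the ideal generated by $W\oplus dW$ has an equivariant contraction that preserves decomposables.

Let $d_0$ be the linear part of $d$. Split $\mathcal G_i=H_i\oplus W_i\oplus d_0W_i$ equivariantly, with $d_0H_i=0$ and $d_0$ injective on $W_i$. Replace the generators $d_0W_i$ by $dW_i$. For $h\in H_i$, the element $dh$ is a decomposable cycle in the earlier generators. The contraction writes it as $z+d\,y(h)$, with $z\in\mathsf Q^{\min}_{<i}$ and with $z$ and $y(h)$ decomposable. Replace $h$ by $h-y(h)$. This extends the splitting to $\mathcal G_{\le i}$.

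We obtain a minimal suboperad $\mathsf Q^{\min}\subset\mathsf Q$ generated by the homology of $d_0$. The same contraction shows that the inclusion is a quasi-isomorphism.

The minimal model of $P$ is generated by $\mathcal E=s^{-1}H(\overline C)$, where $\overline C$ is the part of $C$ of arity at least two. So $\mathsf Q^{\min}$ is generated by the coloured copies of $\mathcal E$, together with $H(C)=\Bbbk T\oplus s\mathcal E$. ∎

### Proof of Theorem B

Take $M=P$. Then $\mathsf Q$ is obtained from $\mathsf B$ by attaching generators in order of arity, so $\mathsf B\to\mathsf Q$ is a cofibration. By Theorem A, $\mathrm{AQ}^*(T)$ is the cohomology of
$$\mathrm{Der}_{\mathsf B}(\mathsf Q,\mathrm{End})=\mathrm{Hom}(C(V),A).$$

For a homogeneous cochain $f$, put $\tau=T\,\mathrm{pr}+\eta f$, where $\eta^2=0$ and $\eta f$ has degree zero. By (1), the coboundary of $f$ is, up to sign, the coefficient of $\eta$ in
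$$\Theta(\tau)=p_A\,\mathrm{pr}\,bG-\tau D.$$
The map $q=p_A-Tp_V$ identifies $E/\Gamma$ with $A$. Since $\mathrm{pr}\,D=p_V\,\mathrm{pr}\,bG$, we have
$$\Theta(\tau)=q\,\mathrm{pr}\,bG-\eta fD.$$

The second term contributes $f$ composed with the bar differential of $V^T$. The first contributes the operations $\alpha(c)$ with one argument a value of $f$ and all other arguments in $\Gamma$, taken modulo $\Gamma$. These are the two terms of the operadic cochain differential of $V^T$ with coefficients in $E/\Gamma$. That complex computes the André–Quillen cohomology of $V^T$ ([Mi], [LV, Chapter 12]).

For $P=\mathrm{Lie}$ with its Koszul dual cooperad, it is the Chevalley–Eilenberg complex, with $\mathrm{Hom}(\Lambda^{i+1}V,A)$ in degree $i\ge0$. In type I, let $\rho$ be the representation of $A$ on $V$. The action of $u\in V^T$ on $x\in A$ is
$$q[Tu+\varepsilon u,\,x]=[Tu,x]+T\rho(x)u.$$
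This is the representation that defines $\mathcal H^*(V,A)$ in [TBGS]. ∎

## 7. Proof of Theorem C

We use Euler characteristics, as in the Ginzburg–Kapranov test. A related failure of Koszulness for Manin products was found by Vallette [Va].

Write
$$f(z)=\sum_n\dim P(n)\frac{z^n}{n!}=z+f_mz^m+\dots+f_\ell z^\ell,$$
where $2\le m\le\ell$ and $f_m,f_\ell>0$. The exponential Euler series of $M$ is $f$. By §1.4, that of $C$ is the compositional inverse of $f$.

The operad $\mathsf Q$ is finite-dimensional in each arity and weight. Write $\mathbb F=(A,V)$, and let $a$ and $k$ be the exponential Euler series of $A$ and $C(V)$. The variable $x$ counts inputs from $X$. In type III, the variable $t$ records weight. In type I, it counts inputs from $Y$, whose number equals the weight for operations with output $A$. The isomorphism $e_{\mathbb F}$ gives
$$a=f(x+k),\qquad f(k)=t\,h(x+k),$$
where $h=f'$ in type I and $h=f$ in type III.

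Put $e=\deg h-1$, and write $k=\sum_{j\ge1}k_j(x)t^j$ and $a=\sum_{j\ge0}a_j(x)t^j$. Then $k_1=h(x)$.

If $\deg k_i\le1+ei$ for all $i<j$, then the coefficient of $t^j$ in $t\,h(x+k)$ has degree at most $1+ej$. Since $f(k)\equiv k\pmod{t^m}$, induction gives $\deg k_j\le1+ej$ for $j<m$. Comparing coefficients of $t^m$ gives
$$k_m=-f_m\,h(x)^m+(\text{terms of degree}\le1+em).$$
Substituting into $a=f(x+k)$, we get
$$a_m=-f_m\,f'(x)\,h(x)^m+(\text{terms of degree}\le\ell+em).$$
The first term has degree $\ell+em+m-1>\ell+em$, and its leading coefficient is negative.

So some finite-dimensional component of $\mathsf Q$ has negative Euler characteristic, and therefore has nonzero homology in an odd degree. ∎

The argument depends only on the generators. Thus, for these $P$, no weight-preserving differential on the same generators gives a resolution. For two-step nilpotent Lie algebras, $f=z+z^2/2$. In type III, the component of arity $5$ and weight $2$ then has Euler characteristic $-5!/8=-15$.
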